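\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Fl}{\mathrm{F}\ell}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Ainf}{A_{\rm inf}}
\newcommand{\Acris}{A_{\rm cris}}
\newcommand{\BdR}{B_{\rm dR}}

\begin{document}

\title[Ekedahl--Oort and fine Deligne--Lusztig strata]{A short proof of Andreatta's comparison of Ekedahl--Oort and fine Deligne--Lusztig strata}
\author{Claude}
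\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Shimura variety of Hodge type with hyperspecial level at $p\geq 5$, Andreatta bounded the fine Deligne--Lusztig type of the reduction of a Hodge--Tate period in terms of the Ekedahl--Oort type. We give a short proof, which includes the points of bad reduction and works for every odd $p$. The period matrix is reduced modulo $p$, and the bound follows from one Iwasawa decomposition over $\CC_p^\flat$ and Hensel's lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $p$ is an odd prime, $(G,X)$ is a Shimura datum with Hodge cocharacter $\mu$, and $K=K_pK^p\subset G(\mathbb A^f)$ is a level. The standing hypotheses are those of \cite{An}:
\begin{itemize}
\item[i.] $(G,X)$ embeds in a Siegel datum;
\item[ii.] $K_p=G(\ZZ_p)$ for a reductive model over $\ZZ_p$, again called $G$;
\item[iii.] the level $K$ is neat.
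\end{itemize}
We complete the reflex field at a place above $p$, and pass to a finite unramified extension which splits $G$, so that each stratum below is defined over the residue field. Let $S$ be Kisin's integral model \cite{Ki}. Let $S^\Sigma$ be a smooth projective toroidal compactification \cite{MP}, with $\Sigma$ as in \cite[\S 6]{GK}, and let $\Fl$ be the scheme of parabolic subgroups of $G$ of type $\mu^{-1}$. A subscript $0$ indicates the special fiber.

Write $S^{\rm ad}$ for the analytification of the whole generic fiber of $S$, and $S^{\rm ad}(p^\infty)$ for its perfectoid cover. Specialization and the Hodge--Tate period map of Caraiani and Scholze \cite[Thm.~2.1.3]{CS} give continuous maps
$$q_1\colon S^{\rm ad}(p^\infty)\longrightarrow S^{\rm ad}\stackrel{\rm sp}{\longrightarrow} S_0^\Sigma,
\qquad
q_2\colon S^{\rm ad}(p^\infty)\stackrel{\pi_{\rm HT}}{\longrightarrow}\Fl^{\rm ad}\stackrel{\rm sp}{\longrightarrow}\Fl_0 .$$
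Both targets are stratified. Let $W$ be the Weyl group, let $I_\pm$ be the types of the parabolic subgroups attached to $\mu^{\pm1}$, and let ${}^{I_\pm}W$ be the sets of shortest representatives of $W_{I_\pm}\backslash W$. We have:
\begin{itemize}
\item the Ekedahl--Oort strata $C_{\rm EO}(w)\subset S_0^\Sigma$, for $w\in{}^{I_+}W$, due in this generality to Zhang \cite{Zh} and to Goldring and Koskivirta \cite{GK};
\item the fine Deligne--Lusztig strata $C_{\rm DL}(w)\subset\Fl_0$, for $w\in{}^{I_-}W$, see \cite{He};
\item the closure orders $\preccurlyeq_{\rm EO}$ and $\preccurlyeq_{\rm DL}$ on the two index sets, determined by Pink, Wedhorn and Ziegler \cite{PWZ1}.
\end{itemize}
The definitions are recalled in \S\ref{sec:zip}. If $w_0$ and $w_{0,I_+}$ are the longest elements of $W$ and $W_{I_+}$, then $\sigma_0(w):=w_0w_{0,I_+}w$ defines a bijection ${}^{I_+}W\to{}^{I_-}W$. For $p\geq5$ the following is the main theorem of Andreatta \cite[Thm.~1.1]{An}.

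\begin{theorem}\label{thm:main}
Let $p\geq3$, $w'\in{}^{I_+}W$ and $w\in{}^{I_-}W$. If some point of $S^{\rm ad}(p^\infty)$ is sent into $C_{\rm EO}(w')$ by $q_1$ and into $C_{\rm DL}(w)$ by $q_2$, then $w\preccurlyeq_{\rm DL}\sigma_0(w')$. This inequality is equivalent to $w'\preccurlyeq_{\rm EO}\sigma_0^{-1}(w)$.
\end{theorem}

The only earlier proof we know is the one in \cite{An}, and we keep its starting point. The integral period matrix relates the crystalline and the \'etale Frobenius; one splits off a triangular factor from it and specializes. In \cite{An} this is carried out in mixed characteristic. That requires a lift of the point at which Frobenius has an exact normal form. The lift is deduced from the smoothness of the map from $S_0^\Sigma$ to the stack of zips, which in turn rests on a study of the toroidal boundary \cite[\S3]{An}. The proof also uses the formal models of Pilloni and Stroh \cite[\S4]{An}, and a family of auxiliary period rings over which the period matrix and its Frobenius twist can both be factored \cite[Prop.~5.2, \S6]{An}. These rings are responsible for the condition $p\geq5$.

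We use none of these steps, and in particular we neither use nor reprove the smoothness theorem. Modulo $p$, and up to a harmless error, the period matrix becomes a solution $g\in G(\CC_p^\flat)$ of
$$\varphi(g)=g\,\chi(\varpi)\,a .$$
Here $\chi$ is $\mu$ up to a central twist, $|\varpi|=|p|$, and $a$ is an integral point of $G$ whose reduction $\bar a$ gives the Ekedahl--Oort type. The Iwasawa decomposition of $g$ would prove the theorem at once if $a$ and $\bar a$ lay in the same orbit of the group which defines the Deligne--Lusztig strata. In general they do not. However, the unipotent radical $U_+$ attached to $\mu$ is transversal to these orbits, and conjugation by $\chi(\varpi)$ contracts $U_+$. So the discrepancy can be moved into the error term. This is Proposition~\ref{prop:key}. The remaining inputs are standard and are also inputs of \cite{An}; the main ones are the classification of zip orbits and the comparison theorem for semistable abelian varieties.

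Several devices are borrowed. Reducing periods modulo $p$ and the $p$-th step of the filtration is classical in the theory of Fontaine and Laffaille \cite{FL}; see also \cite{Fa}. Ekedahl--Oort types were described by loop groups and Breuil--Kisin modules in \cite{Vi} and \cite{Ya}, and Nath \cite{Na} uses Frobenius structures of the above shape to construct canonical subgroups near the $\mu$-ordinary locus. Our transversality lemma is the usual consequence of $d\varphi=0$, as in Lang's theorem. The passage from $\CC_p$ to $\CC_p^\flat$ by the Cartan decomposition imitates Kazhdan's treatment of close local fields \cite{Ka}.

\section{Algebraic zip data}\label{sec:zip}

Let $k=\overline\FF_p$ be the residue field of $\CC_p$, and put $H:=G_k$. As in \cite[\S2.3]{An}, we realize $G\subset{\rm GSp}(\Lambda)$ as the stabilizer of a family of tensors, where $\Lambda$ is a self-dual symplectic $\ZZ_p$-lattice which serves as a model for $H^1$ of the universal abelian scheme $\cA\to S$. For a $\ZZ_p$-algebra $D$ put $\Mat(D):={\rm End}(\Lambda)\otimes D$. A Frobenius $\varphi$ of $D$ acts entrywise on $\Mat(D)$ and on $G(D)$. A superscript $(p)$ denotes the twist by the Frobenius of $k$ or of $\WW(k)$.

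Fix a maximal torus and a Borel subgroup $T\subset B\subset G$ over $\ZZ_p$, and take $\mu$ dominant. The group $G$ contains the scalars. Multiplying $\mu$ by a scalar cocharacter we obtain a cocharacter $\chi$ of $T_{\WW(k)}$ and a decomposition into Lagrangians
$$\Lambda_{\WW(k)}=\Lambda^1\oplus\Lambda^0,\qquad \chi(s)=s^i\ \text{ on }\Lambda^i ,$$
in which $\Lambda^1$ is the model for the Hodge filtration. The parabolic subgroups $P_+\supset B$ and $P_-$ attached to $\mu$ and $\mu^{-1}$ are the stabilizers of $\Lambda^1$ and $\Lambda^0$. Write $P_\pm=U_\pm L$, with $U_\pm$ the unipotent radical and $L$ the centralizer of $\chi$. Then
\begin{equation}\label{eq:contract}
\chi(s)\,u\,\chi(s)^{-1}=1+s(u-1)\qquad(u\in U_+).
\end{equation}

Over $k$ we consider the two zip groups
$$E_\pm:=\bigl\{(u\ell,\,v\varphi(\ell))\ :\ u\in U_\pm,\ \ell\in L,\ v\in U_-^{(p)}\bigr\}\subset P_\pm\times P_-^{(p)} .$$
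They act on $H$ by $(e_1,e_2)\cdot h=e_1he_2^{-1}$. Note that $(b,\varphi(b))\in E_-$ for $b\in P_-$. Put $y:=w_{0,I_+}w_0$, so that ${}^yB\subset P_-$ and ${}^yB\cap L=B\cap L$. For these two groups, \cite[Thm.~7.5]{PWZ1} reads as follows.

\begin{theorem}\label{thm:PWZ}
Lifts to $N_H(T)$ of the elements $w\varphi(y)^{-1}$, for $w\in{}^{I_+}W$, form a system of representatives of the $E_+$-orbits in $H$. Lifts of the elements $yw\varphi(y)^{-1}$, for $w\in{}^{I_-}W$, form a system of representatives of the $E_-$-orbits.
\end{theorem}

In both cases we call $w$ the \emph{label} of the orbit; these are the labels of \cite[\S\S2.1--2.2]{An}. One writes $w_1\preccurlyeq_{\rm EO}w_2$, resp.\ $w_1\preccurlyeq_{\rm DL}w_2$, if the $E_+$-orbit, resp.\ the $E_-$-orbit, with label $w_1$ is contained in the closure of the one with label $w_2$.

An element $w$ lies in ${}^IW$ exactly when $w^{-1}$ keeps the simple roots in $I$ positive. As $y$ carries the simple roots in $I_-$ to those in $I_+$, the map $\sigma_0(w)=y^{-1}w$ is indeed a bijection ${}^{I_+}W\to{}^{I_-}W$. Thus the two systems of representatives coincide. For $w\in{}^{I_+}W$ we choose a lift $n_w$ of $w\varphi(y)^{-1}$ and set
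$$O_w^+:=E_+\cdot n_w\quad(\text{label }w),\qquad O_w^-:=E_-\cdot n_w\quad(\text{label }\sigma_0(w)).$$

\begin{lemma}\label{lem:orbits}
\begin{itemize}
\item[(1)] The orbits $O_w^\pm$ are stable under left multiplication by $\chi(\GG_m)$ and under right multiplication by $\chi^{(p)}(\GG_m)$.
\item[(2)] The product maps $U_+\times O_w^-\to H$ and $U_-\times O_w^+\to H$ are smooth.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Since $d\varphi=0$, the endomorphism $s\mapsto s\,n_w\varphi(s)^{-1}n_w^{-1}$ of $T_k$ is \'etale, hence surjective. So $Tn_w=n_wT$ is contained in $O_w^\pm$. Now use that $\chi$ centralizes $L$ and normalizes $U_\pm$, and the analogous facts for $\chi^{(p)}$.

(2) Let $z\in O_w^\mp(k)$. The map
$$U_\pm\times U_\mp\times L\longrightarrow H,\qquad (u,u',\ell)\mapsto u\cdot u'\ell z\varphi(\ell)^{-1},$$
factors through $U_\pm\times O_w^\mp$. Its differential at the origin is bijective because $d\varphi=0$. Orbits being smooth, the product map is smooth at $(1,z)$. It is equivariant for $U_\pm$, so it is smooth everywhere.
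\end{proof}

\subsection{Fine Deligne--Lusztig strata}\label{sec:DL}
We identify $\Fl$ with $G/P_-$ over $\WW(k)$. The coset $hP_-$ is determined by the subspace $h\Lambda^0$. For $h\in H(k)$, the point $hP_-$ belongs to $C_{\rm DL}(w)$ if and only if the $E_-$-orbit of $h^{-1}\varphi(h)$ has label $w$. (The description in \cite{An} uses $P_-\backslash H$ and is obtained by inverting $h$.)

\subsection{Ekedahl--Oort strata}\label{sec:EO}
We recall the construction of \cite[\S6]{GK}, in the crystalline form used in \cite[\S2.3]{An}. By \cite[Prop.~1.3.5, \S4.3]{MP}, the bundle $H^1_{\rm dR}(\cA/S)$ extends to a bundle $\cH$ on $S^\Sigma$ with logarithmic connection, which computes the contravariant log Dieudonn\'e crystal of $\cA$. The Hodge filtration, the horizontal tensors and the perfect polarization form extend to $\cH$. Call a trivialization of $\cH$ by $\Lambda$ \emph{adapted} if it respects the tensors and takes $\Lambda^1$ to the Hodge filtration. Adapted trivializations form a $P_+$-torsor.

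Let $x_0\in S_0^\Sigma(k)$, and let $D=\WW(k)[[X_1,\ldots,X_d]]$ be the complete local ring of $S^\Sigma_{\WW(k)}$ at $x_0$. We choose the coordinates so that the boundary is $X_1\cdots X_r=0$, with $r\geq 0$, and we lift Frobenius by $\varphi(X_i)=X_i^p$. In an adapted trivialization over $D$, the Frobenius of the crystal has the form
\begin{equation}\label{eq:F}
F=a\,\chi^{(p)}(p)\circ(1\otimes\varphi),\qquad a\in G(D).
\end{equation}
Let $\bar a\in H(k)$ be the value of $a$ at $x_0$. The zip attached to $x_0$ consists of the Hodge filtration $\Lambda^1_k$, the conjugate filtration $\bar a(\Lambda^0_k)^{(p)}$, and the isomorphisms of graded pieces induced by $F/p$ and $F$, that is, by $\bar a$. This is the standard zip of $\bar a$ in the sense of \cite[Constr.~3.4]{PWZ2}. So $x_0\in C_{\rm EO}(w)$ means that $\bar a\in O_w^+$.

\begin{lemma}\label{lem:basis}
If $x_0\in C_{\rm EO}(w)$, there is an adapted trivialization over $D$ for which $\bar a\in O_w^-$.
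\end{lemma}

\begin{proof}
We have $O_w^+\subset U_+O_w^-$ by the definition of $E_\pm$. Hence there is $u\in U_+(\WW(k))$ with $\bar u^{-1}\bar a\in O_w^-$. Composing the trivialization with $u$ replaces $a\chi^{(p)}(p)$ by $u^{-1}a\chi^{(p)}(p)\varphi(u)$. By \eqref{eq:contract} it replaces $a$ by $u^{-1}a\bigl(1+p(\varphi(u)-1)\bigr)$, and so $\bar a$ by $\bar u^{-1}\bar a$.
\end{proof}

\section{On a Frobenius equation in characteristic $p$}

Put $C:=\CC_p$. Let $C^\flat$ be its tilt, with valuation ring $R$, maximal ideal $\fm$ and residue field $k$. A bar denotes reduction to $k$. The map $C^\flat\to C$, $s\mapsto s^\sharp$, is multiplicative and surjective, and $|s|=|s^\sharp|$. Fix $\varpi\in R$ with $\varpi^\sharp=-p$. Then $\sharp$ induces an isomorphism of $k$-algebras $R/\varpi\cong\cO_C/p$.

For a matrix $g$ over $C$ or $C^\flat$, let $\|g\|$ be the largest absolute value of an entry. Let $\Gamma:=1+\Mat(\fm)$, the kernel of reduction on ${\rm GL}(\Lambda_R)$. Since $G/P_-$ is proper and $R$ is strictly henselian, every $g\in G(C^\flat)$ has an Iwasawa decomposition
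$$g=hb,\qquad h\in G(R),\quad b\in P_-(C^\flat).$$
The point $gP_-$ specializes to $\bar hP_-$, and $\bar h\Lambda^0_k$ is the reduction of $g\Lambda^0_{C^\flat}\cap\Lambda_R$. The same holds over $C$.

\begin{proposition}\label{prop:key}
Let $g=hb\in G(C^\flat)$ and $a\in G(R)$ satisfy
$$\|g\|\,\|g^{-1}\|\leq|\varpi|^{-1},\qquad \varphi(g)\in\Gamma\,g\,\chi(\varpi)\,a .$$
Then $\bar h^{-1}\varphi(\bar h)$ lies in the closure of the $E_-$-orbit $Z$ of $\bar a$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:orbits}(2) and Hensel's lemma, the factorization $\bar a=1\cdot\bar a$ lifts to $a=uz$, with $u\in U_+(R)$, $\|u-1\|<1$ and $z\in Z(R)$. By \eqref{eq:contract},
$$g\,\chi(\varpi)\,u=\bigl(1+\varpi\,g(u-1)g^{-1}\bigr)\,g\,\chi(\varpi)\in\Gamma\,g\,\chi(\varpi).$$
Therefore $\gamma\,\varphi(g)=g\,\chi(\varpi)\,z$ for some $\gamma\in\Gamma$. Substituting $g=hb$ gives
$$h^{-1}\gamma\,\varphi(h)=b\cdot\chi(\varpi)z\cdot\varphi(b)^{-1}.$$
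The right side is in $Z(C^\flat)$, by Lemma~\ref{lem:orbits}(1) and because $(b,\varphi(b))\in E_-(C^\flat)$. The left side is in ${\rm GL}(\Lambda_R)$ and reduces to $\bar h^{-1}\varphi(\bar h)$. So this reduction satisfies all the equations of the closure of $Z$.
\end{proof}

The next lemma will supply the element $g$.

\begin{lemma}\label{lem:tilt}
Let $c\in G(C)$ satisfy $\|c\|\leq1$ and $\|c^{-1}\|<|p|^{-1}$. There is $g\in G(C^\flat)$ such that:
\begin{itemize}
\item[(1)] $\|g\|=\|c\|$, $\|g^{-1}\|=\|c^{-1}\|$, and $g\equiv c$ in $\Mat(R/\varpi)=\Mat(\cO_C/p)$;
\item[(2)] $gP_-$ and $cP_-$ specialize to the same point of $\Fl(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a Cartan decomposition $c=c_1sc_2$, with $c_i\in G(\cO_C)$ and $s\in T(C)$. (Its existence reduces to the case of finite extensions of $\QQ_p$, as $G(\cO_C)$ is open and $G(\overline\QQ_p)$ is dense in $G(C)$.) The torus $T$ is split over $\WW(k)$, so there is $s^\flat\in T(C^\flat)$ with $\alpha(s^\flat)^\sharp=\alpha(s)$ for all characters $\alpha$. Since $G$ is smooth, $c_i$ modulo $p$ lifts to some $g_i\in G(R)$. Put $g:=g_1s^\flat g_2$. In a basis of $\Lambda_{\WW(k)}$ which diagonalizes $T$, assertion (1) is clear.

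For (2), choose $\eta\in R$ with $|\eta|=\|c^{-1}\|^{-1}>|\varpi|$. Let $v\in c\Lambda^0_C\cap\Lambda_{\cO_C}$. Then $m:=\eta^\sharp c^{-1}v$ lies in $\Lambda^0_{\cO_C}$. Lift the classes of $v$ and $m$ modulo $p$ to $v'\in\Lambda_R$ and $m'\in\Lambda^0_R$. By (1) we have $gm'\equiv\eta v'$ modulo $\varpi$. So $\eta^{-1}gm'$ lies in $g\Lambda^0_{C^\flat}\cap\Lambda_R$ and has reduction $\bar v$. Hence the reduction of $c\Lambda^0_C\cap\Lambda_{\cO_C}$ is contained in that of $g\Lambda^0_{C^\flat}\cap\Lambda_R$. They have the same dimension, so they are equal.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The setup}\label{sec:setup}
Suppose that $Y:=q_1^{-1}(C_{\rm EO}(w'))\cap q_2^{-1}(C_{\rm DL}(w))$ is not empty. We first check that it contains a point above a classical point of $S^{\rm ad}$. The strata are locally closed, and $q_1$ and $q_2$ are spectral on affinoid open subsets. So the intersection of $Y$ with a suitable affinoid is a non-empty set $V_1\smallsetminus V_2$, with $V_1$ and $V_2$ quasi-compact and open. The space $|S^{\rm ad}(p^\infty)|$ is the limit of the spaces at finite level, whose transition maps are finite and surjective. Thus $V_1$ and $V_2$ are the preimages of quasi-compact open subsets at some finite level. Their difference contains a classical point, because classical points of a rigid space are dense for the constructible topology \cite[\S4]{Hu}. Lifting it through the tower gives a $C$-valued point $x$ of $Y$.

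The point $x$ gives an abelian variety $A=\cA_x$ over a finite extension $K'\subset C$ of $\QQ_p$, and an isomorphism $H^1_{\text{\rm\'et}}(A_C,\ZZ_p)\cong\Lambda$ respecting the tensors. The image of $x$ in $S(K')$ extends to an $\cO_{K'}$-point of $S^\Sigma$, and $A$ has semistable reduction. We apply \S\ref{sec:EO} to $x_0=q_1(x)$. By Lemma~\ref{lem:basis} we may choose the trivialization over $D$ so that
\begin{equation}\label{eq:abar}
\bar a\in O^-_{w'} .
\end{equation}

Let $\Ainf=\WW(R)\subset\Acris\subset\BdR^+$ be Fontaine's rings, with the map $\vartheta\colon\BdR^+\to C$ and the period $t$ of $\ZZ_p(1)$ \cite{Fo}. The ring $\Acris$ carries the log structure given by the Teichm\"uller lifts of the non-zero elements of $R$. We use the following comparison theorem. It is due to Faltings \cite[Thm.~7]{Fa} in the case of good reduction, and to Madapusi Pera \cite[Prop.~1.4.10, Prop.~A.2.2]{MP} in the semistable case.

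\begin{theorem}\label{thm:comparison}
Let $A$ be a polarized abelian variety over $K'$ with semistable reduction, and let $M$ be the value on $\Acris$ of its contravariant log Dieudonn\'e crystal. There is an $\Acris$-linear map
$$\beta\colon M\longrightarrow H^1_{\text{\rm\'et}}(A_C,\ZZ_p)\otimes\Acris$$
which commutes with Frobenius. Under the identification $M\otimes\BdR^+\cong H^1_{\rm dR}(A/K')\otimes_{K'}\BdR^+$ given by the crystal, $\beta\otimes\BdR$ is the de Rham comparison isomorphism.
\end{theorem}

(The version over Breuil's ring $\widehat A_{\rm st}=\Acris\langle X\rangle$ gives this one on setting $X=0$, which is compatible with Frobenius.)

The point $x$ sends the coordinate $X_i\in D$ to an element $x_i$ of the maximal ideal of $\cO_C$, and $x_i\neq0$ for $i\leq r$. Choose $x_i^\flat\in\fm$ with $(x_i^\flat)^\sharp=x_i$. Then $X_i\mapsto[x_i^\flat]$ defines a lift $D\to\Ainf$ of $x$, compatible with Frobenius and with the log structures. Hence $M=\cH\otimes_D\Acris=\Lambda\otimes\Acris$, and $\beta$ becomes an element of $\Mat(\Acris)$. We still write $a$ for the images of $a$ in $G(\Ainf)$ and in $G(R)$; the reduction to $k$ is the element $\bar a$ of \eqref{eq:abar}. The matrix $\beta$ has three properties.
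\begin{itemize}
\item[a.] $\varphi(\beta)=\beta\,a\,\chi^{(p)}(p)$. This is the compatibility with Frobenius, by \eqref{eq:F}.
\item[b.] $\vartheta(\beta)$ kills $\Lambda^1$, and $\vartheta(\beta)\Lambda_C$ is the subspace defining $\pi_{\rm HT}(x)$. Indeed, the de Rham comparison is filtered, and the Hodge--Tate subspace $H^1(A,\cO_A)\otimes C$ is the image of $H^1_{\rm dR}(A/K')\otimes\BdR^+$ in $H^1_{\text{\rm\'et}}\otimes C$ \cite[\S2]{CS}.
\item[c.] $\beta\in G(\BdR)$, and its similitude factor lies in $t\Acris^\times$. Indeed, the identification in Theorem~\ref{thm:comparison} is parallel transport, so it preserves the horizontal tensors. The de Rham comparison takes these to the \'etale tensors, by the theorem of Blasius and Wintenberger (\cite{Bl}, \cite[Thm.~5.6.3]{Mo}). It also matches the two perfect polarization forms, up to the period $t$ of the Tate twist.
\end{itemize}

\subsection{Reduction modulo $p$}
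The element $\xi:=p+[\varpi]$ generates the kernel of $\vartheta$ in $\Ainf$ and in $\BdR^+$. We recall some standard facts; see \cite{Fo} and \cite[\S\S6.1--6.2]{Br}. One has $|\vartheta(t/\xi)|=|p|^{1/(p-1)}$. Every element of $\Acris$ is a sum $\sum_{i\geq0}c_i\xi^i/i!$ with $c_i\in\Ainf$ tending $p$-adically to $0$. Let $J$ be the set of such sums taken over $i\geq p$. Then
$$\Acris=\Ainf+J,\qquad \Acris\cap\ker\vartheta=\xi\Ainf+J,\qquad J\subset\xi^p\BdR^+ .$$
Reduction modulo $p$ on $\Ainf$ induces a ring homomorphism $\rho\colon\Acris\to R/\varpi^p$ which kills $J$.

From $\varphi(\xi)=p+(\xi-p)^p\in p+\xi^p+p^2\Ainf$ we get $\varphi(\xi)=pe$, with $e\in\Acris$ and $\rho(e)=1$. Since $p^i/i!\in p^2\ZZ_p$ for $i\geq p\geq3$, it follows that $\varphi(J)\subset p^2\Acris$.

By (b), the restriction of $\beta$ to $\Lambda^1$ has entries in $\ker\vartheta$. So we can write
$$\beta=\beta_0\,\chi(\xi)+\delta,\qquad\beta_0\in\Mat(\Ainf),\quad\delta\in\Mat(J).$$
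Let $c:=\vartheta(\beta_0)\in\Mat(\cO_C)$, and let $g_0\in\Mat(R)$ be $\beta_0$ modulo $p$. These two matrices agree over $\cO_C/p=R/\varpi$.

\begin{lemma}\label{lem:modp}
\begin{itemize}
\item[(1)] We have $c\in G(C)$, $\|c^{-1}\|\leq|p|^{-1/(p-1)}$ and $\pi_{\rm HT}(x)=cP_-$.
\item[(2)] We have $\varphi(g_0)\equiv g_0\,\chi(\varpi)\,a$ modulo $\varpi^p$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The matrix $\beta\chi(\xi)^{-1}=\beta_0+\delta\chi(\xi)^{-1}$ has entries in $\BdR^+$, and its image under $\vartheta$ is $c$. By (c) it lies in $G(\BdR)$ and its similitude factor lies in $(t/\xi)\Acris^\times$. This factor is a unit of $\BdR^+$, so the matrix lies in $G(\BdR^+)$. Thus $c\in G(C)$, with similitude factor $\nu$ of absolute value $|p|^{1/(p-1)}$. The matrix $\nu c^{-1}$ is the adjoint of $c$ for the perfect form on $\Lambda$, so it is integral. Finally $\vartheta(\beta)$ is zero on $\Lambda^1$ and equals $c$ on $\Lambda^0$. Its image is $c\Lambda^0_C$, and (b) gives $\pi_{\rm HT}(x)=cP_-$.

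(2) Multiplying (a) on the right by $\chi^{(p)}(p)^{-1}$ gives
$$\varphi(\beta_0)\,\chi^{(p)}(e)+\varphi(\delta)\,\chi^{(p)}(p)^{-1}=\beta_0\,\chi(\xi)\,a+\delta a .$$
The second term on the left lies in $p\Mat(\Acris)$, because $\varphi(J)\subset p^2\Acris$. Now apply $\rho$.
\end{proof}

\subsection{Conclusion}
Since $p\geq3$, we have $\|c^{-1}\|<|p|^{-1}$. Let $g\in G(C^\flat)$ be attached to $c$ by Lemma~\ref{lem:tilt}, and let $g=hb$ be an Iwasawa decomposition. Then
$$q_2(x)=\bar hP_-,\qquad\|g\|\leq1,\qquad\|g^{-1}\|<|\varpi|^{-1},\qquad\|g-g_0\|\leq|\varpi| .$$
The last two estimates give $g_0g^{-1}\in\Gamma$. Applying $\varphi$ to them and using Lemma~\ref{lem:modp}(2), we also get
$$\|\varphi(g)^{-1}\|<|\varpi|^{-p},\qquad\|\varphi(g)-g_0\chi(\varpi)a\|\leq|\varpi|^p ,$$
so that $g_0\chi(\varpi)a\,\varphi(g)^{-1}\in\Gamma$. Therefore
$$\varphi(g)\in\Gamma\,g_0\,\chi(\varpi)\,a=\Gamma\,g\,\chi(\varpi)\,a .$$
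By Proposition~\ref{prop:key} and \eqref{eq:abar}, the element $\bar h^{-1}\varphi(\bar h)$ lies in the closure of $O^-_{w'}$, the $E_-$-orbit with label $\sigma_0(w')$. Its own orbit has label $w$, since $q_2(x)\in C_{\rm DL}(w)$. Hence $w\preccurlyeq_{\rm DL}\sigma_0(w')$. The last assertion of the theorem is Proposition~\ref{prop:duality} below. \qed

\section{Appendix: $\sigma_0$ reverses the orders}

This fact is stated in \cite[Lemma~7.2]{An}. It is needed only to pass between the two forms of the inequality. We derive it from Lemma~\ref{lem:orbits}, on the model of the criterion for two opposite Bruhat cells to meet \cite{De}.

\begin{proposition}\label{prop:duality}
For $w_1,w_2\in{}^{I_+}W$ we have
$$w_1\preccurlyeq_{\rm EO}w_2\iff O^-_{w_1}\cap O^+_{w_2}\neq\emptyset\iff\sigma_0(w_2)\preccurlyeq_{\rm DL}\sigma_0(w_1).$$
\end{proposition}

\begin{proof}
Put $n:=n_{w_1}$. Suppose that $n$ is in the closure of $O^+_{w_2}$. By Lemma~\ref{lem:orbits}(2) the set $U_+O^-_{w_1}$ is an open neighborhood of $n$, so it meets $O^+_{w_2}$. As $O^+_{w_2}$ is stable under $U_+$, it meets $O^-_{w_1}$.

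Conversely, suppose that the two orbits meet. Acting by $E_+\cap E_-$ on a common point, we find $u\in U_-(k)$ with $un\in O^+_{w_2}$. The map $\tau\colon\lambda\mapsto n\lambda^{(p)}n^{-1}$ on cocharacters of $T_k$ is an automorphism of the root datum, of some finite order $N$. Put
$$\lambda:=\sum_{i=0}^{N-1}p^{N-1-i}\tau^{-i}\chi,\qquad\text{so that}\qquad p\tau\lambda=\lambda+(p^N-1)\tau\chi .$$
By Lemma~\ref{lem:orbits}(1), for every $s\in k^\times$ the orbit $O^+_{w_2}$ contains
$$\lambda(s)\,un\,\varphi(\lambda(s))^{-1}\chi^{(p)}(s)^{p^N-1}=\lambda(s)u\lambda(s)^{-1}\,n .$$
Since $\chi$ is minuscule, every root $\alpha$ of $U_+$ satisfies
$$\langle\alpha,\lambda\rangle\geq p^{N-1}-\sum_{j=0}^{N-2}p^j>0 .$$
So $\lambda(s)u\lambda(s)^{-1}$ tends to $1$ as $s\to\infty$, and $n$ is in the closure of $O^+_{w_2}$.

This proves the first equivalence. For the second, exchange $w_1$ with $w_2$, $O^+$ with $O^-$ and $U_+$ with $U_-$ in the choice of $n$, of the neighborhood and of $u$, and let $s\to0$ at the end.
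\end{proof}

\end{document}
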